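\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\rank}{rank}

\title{\Large\bf An Elementary Proof of Edmonds's Theorem on\\ Pseudofree Actions on 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\large Introduction}

In this paper we give a short proof of a theorem of A. Edmonds \cite{Edmonds98} on the finite symmetry groups of simply connected $4$-manifolds. The original argument rests on a series of calculations in equivariant cohomology. We replace all of them by one application of Poincar\'e--Lefschetz duality to a $4$-manifold bounded by lens spaces.

We use the following terms for an action of a finite group $G$ on a manifold $X$. It is \emph{pseudofree} if the points with nontrivial isotropy group form a discrete set, and \emph{semifree} if each isotropy group is either trivial or all of $G$. It is \emph{locally linear} if around each $x\in X$ there is a chart in which the isotropy group $G_x$ acts linearly. It is \emph{homologically trivial} if $G$ fixes every class in $H_*(X;\mathbf{Z})$.

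\begin{mainthm}[Edmonds]
Let $X$ be a closed, simply connected $4$-manifold with $b_2(X)\ge 3$, and let $G$ be a nontrivial finite group with a locally linear, pseudofree, homologically trivial action on $X$. Then $G$ is cyclic, the action is semifree, and $X^G$ is a set of exactly $b_2(X)+2$ points.
\end{mainthm}

The bound on $b_2$ cannot be lowered, since non-cyclic groups act in this way on $S^4$, $\mathbf{C}P^2$, and $S^2\times S^2$; see \cite{Edmonds98} and \cite{McCooey07}. Edmonds uses the Borel spectral sequence in three separate arguments, which treat groups with periodic cohomology, the groups $C_p\times C_p$, and the nonabelian groups of order $pq$. An induction then reduces the general case to these. M. McCooey \cite{McCooey02} went on to treat actions that are not pseudofree. He recovers the Main Theorem as a corollary, but notes that for pseudofree actions his argument is essentially that of Edmonds. I. Hambleton and S. Pamuk \cite{HP22} used the same spectral sequence to bound the rank of $G$ when $X$ is not simply connected, and S. Mishra \cite{Mishra24} extended the conclusion that $G$ is cyclic and acts semifreely to closed, connected, oriented $4$-manifolds with $b_2\ge3$ and nonzero Euler characteristic.

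The proof below needs no spectral sequence, no group cohomology, no localization theorem, and no list of minimal non-cyclic groups. It keeps two elementary steps from \cite{Edmonds98}, the Lefschetz count of fixed points and a count of elements in maximal subgroups. It also draws on two familiar devices. One is to cut the cone points out of an orbit space and work with the remaining manifold, as in R. Fintushel and R. Stern \cite{FS85}. The other is to let a larger group act on the fixed set of a cyclic subgroup, as McCooey does for abelian groups of rank two in \cite{McCooey07b}, Section 4. What we believe to be new is the estimate in Proposition \ref{two} and its use in Theorem \ref{normalizer}.

The argument runs as follows. Let $g$ normalize a nontrivial cyclic subgroup $C$. Deleting balls around the fixed points of $C$ and dividing by $C$ gives a manifold $W$ with $b_2+2$ boundary components, on which $g$ acts. In Proposition \ref{two} we see that $(g-1)H_1(\partial W)$ can be generated by two elements. In Theorem \ref{normalizer} we see that it needs at least $(b_2+2)/2$ generators, unless $C$ and $g$ together generate a cyclic group. So for $b_2\ge 3$ they always do, and by Proposition \ref{group} this property forces $G$ to be cyclic.

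\section{\large The Orbit Manifold of a Cyclic Subgroup}\label{orbit}

In this section $G$ acts locally linearly, pseudofreely, and homologically trivially on a closed, simply connected $4$-manifold $X$, and $b_2(X)$ is arbitrary. Homology has integer coefficients unless others are shown. We take the linear charts to be orthogonal and centered at the point in question. Since the action is pseudofree, a nontrivial element of $G_x$ does not have $1$ as an eigenvalue in the chart at $x$.

\begin{lem}\label{lefschetz}
A nontrivial cyclic subgroup $C$ of $G$ acts semifreely, with exactly $b_2(X)+2$ fixed points.
\end{lem}

\begin{proof}
Let $h\ne e$. The set $X^h$ is closed and discrete, hence finite. By the Lefschetz--Hopf theorem (\cite{Dold72}, Section VII.6), the indices of its points add up to the Lefschetz number of $h$, which is $\chi(X)=b_2(X)+2$. Each index is the sign of $\det(I-h)$, computed in a linear chart, and this determinant is positive for an orthogonal map without the eigenvalue $1$. Thus $|X^h|=b_2(X)+2$. If $c$ generates $C$ and $e\ne h\in C$, then $X^C=X^c\subset X^h$, and counting shows that these sets are equal.
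\end{proof}

Now fix such a subgroup $C$ and an element $g\in G$ that normalizes it. The group $K=\langle C,g\rangle$ permutes the set $F=X^C$. Choose a small round ball in the linear chart at one point of each $K$-orbit in $F$, and translate these balls by $K$. This gives disjoint closed balls $D_x$, $x\in F$, with $kD_x=D_{kx}$ for $k\in K$. Put
$$
X_0=X\setminus\bigcup_{x\in F}\operatorname{int}D_x,\qquad W=X_0/C .
$$
By van Kampen's theorem $X_0$ is simply connected, and by Lemma \ref{lefschetz} $C$ acts freely on it, preserving orientation. So $W$ is a compact, orientable $4$-manifold with $H_1(W)\approx C$. Its boundary components are the lens spaces $L_x=\partial D_x/C$. Since $g$ normalizes $C$, it induces a homeomorphism of $W$, also written $g$, which carries $L_x$ to $L_{gx}$.

\begin{prop}\label{two}
The group $(g-1)H_1(\partial W)$ lies in a subgroup of $H_1(\partial W)$ generated by two elements.
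\end{prop}

\begin{proof}
Consider the exact sequence
$$
H_2(W,\partial W)\overset{\partial}{\longrightarrow}H_1(\partial W)\longrightarrow H_1(W),
$$
whose maps commute with $g$. Let $T$ be the torsion subgroup of $H_2(W,\partial W)$. Duality gives $H_2(W,\partial W)\approx H^2(W)$, and by the universal coefficient theorem $H^2(W)$ and $H_1(W)$ have isomorphic torsion subgroups. Hence $T$ is cyclic.

By excision $H_2(X_0,\partial X_0)\approx H_2(X,\bigcup D_x)\approx H_2(X)$, so $g$ acts trivially on this group. The projection
$$
H_2(X_0,\partial X_0;\mathbf{Q})\longrightarrow H_2(W,\partial W;\mathbf{Q})
$$
commutes with $g$. It is onto, because its composite with the transfer is multiplication by $|C|$. So $g$ acts trivially on $H_2(W,\partial W;\mathbf{Q})$, which means that
$$
(g-1)H_2(W,\partial W)\subset T .
$$
Finally, the cokernel of $\partial$ embeds in the cyclic group $H_1(W)$, so that $H_1(\partial W)=\operatorname{im}\partial+\mathbf{Z}u$ for some $u$. Applying $g-1$ we get
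$$
(g-1)H_1(\partial W)\subset \partial T+\mathbf{Z}(g-1)u ,
$$
and the right side is a sum of two cyclic groups.
\end{proof}

\section{\large Some Group Theory}

We need the following variant of a theorem of H. Zassenhaus \cite{Zassenhaus52}, who showed that a finite group is abelian if the normalizer of each abelian subgroup equals its centralizer. The proof is a classical count, which goes back at least to G. Miller and H. Moreno \cite{MM03} and appears in a similar form in \cite{Edmonds98}, Section 4.

\begin{prop}\label{group}
Let $G$ be a finite group in which $\langle C,g\rangle$ is cyclic whenever $C$ is a cyclic subgroup and $g$ normalizes $C$. Then $G$ is cyclic.
\end{prop}

\begin{proof}
The hypothesis passes to subgroups, so in a counterexample $G$ of least order all proper subgroups are cyclic. Each maximal subgroup $M$ is its own normalizer, for if $g\notin M$ normalized $M$, then $G=\langle M,g\rangle$ would be cyclic. In particular $M$ properly contains the center $Z$ of $G$. Two distinct maximal subgroups are abelian and generate $G$, so their intersection is central, and hence equal to $Z$. As $G$ is not cyclic, every element lies in a maximal subgroup. Therefore the sets $M\setminus Z$ partition $G\setminus Z$.

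The $|G|/|M|$ conjugates of a given $M$ account for $|G|-|G||Z|/|M|$ elements of $G\setminus Z$. Since $2|Z|\le |M|<|G|$, we have
$$
\frac{|G|}{2}\ \le\ |G|-\frac{|G||Z|}{|M|}\ <\ |G|-|Z| .
$$
So one conjugacy class of maximal subgroups supplies too few elements to fill $G\setminus Z$, and two supply too many. This is a contradiction.
\end{proof}

\section{\large Normalizers of Cyclic Subgroups}

For a finite abelian group $A$ and a prime $p$, let $\rank_pA$ be the dimension of the $\mathbf{Z}_p$-vector space $\{a\in A: pa=0\}$. This number is additive for direct sums and does not increase on passing to a subgroup. It is at most $2$ if $A$ is generated by two elements.

\begin{thm}\label{normalizer}
Let $G$ and $X$ be as in the Main Theorem. If $g\in G$ normalizes a cyclic subgroup $C$, then $K=\langle C,g\rangle$ is cyclic.
\end{thm}

\begin{proof}
We may assume that $C$ is nontrivial and use the notation of Section \ref{orbit}. Identify $H_1(L_x)$ with $C$ by letting $a\in C$ correspond to the loops that lift to paths in $\partial D_x$ from a point $y$ to $ay$. The image of such a path under $g$ runs from $gy$ to $(gag^{-1})gy$. So
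$$
A=H_1(\partial W)=\bigoplus_{x\in F}C ,
$$
and $g$ carries the summand at $x$ onto the summand at $gx$ by $a\mapsto gag^{-1}$.

For each orbit $O$ of $\langle g\rangle$ in $F$, let $A_O$ be the sum of the corresponding summands. Then $(g-1)A$ is the direct sum of the groups $(g-1)A_O$. Let $\ell=|O|$.
\begin{enumerate}
\item If $\ell\ge 2$, then $(g-1)A_O$ contains a copy of $C^{\ell-1}$. Indeed, an element of $A_O$ that is fixed by $g$ and has one zero coordinate is zero, so $g-1$ is injective on the sum of any $\ell-1$ of the summands.
\item If $\ell=1$, then $(g-1)A_O$ is the subgroup $[g,C]=\{gag^{-1}a^{-1}:a\in C\}$ of $C$.
\end{enumerate}

We claim that $[g,C]$ is trivial and that $g$ fixes a point of $F$. Suppose not. Choose a prime $p$ dividing the order of $[g,C]$ if that group is nontrivial. Otherwise there are no orbits with $\ell=1$, and we choose any prime $p$ dividing $|C|$. In either case every orbit satisfies $\rank_p(g-1)A_O\ge \ell/2$. Adding over the orbits, we obtain
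$$
\rank_p(g-1)A\ \ge\ \frac{|F|}{2}\ =\ \frac{b_2(X)+2}{2}\ >\ 2 .
$$
This contradicts Proposition \ref{two} and proves the claim.

Thus $K$ is abelian and fixes a point $x$. In the linear chart at $x$ its elements have a common complex eigenvector, and the eigenvalue is a homomorphism $K\to\mathbf{C}^*$. This homomorphism is injective, since no nontrivial element has the eigenvalue $1$. Hence $K$ is cyclic.
\end{proof}

\section{\large The Main Theorem}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{normalizer}, the group $G$ satisfies the hypothesis of Proposition \ref{group}, so it is cyclic. Lemma \ref{lefschetz}, applied with $C=G$, now shows that the action is semifree and has exactly $b_2(X)+2$ fixed points.
\end{proof}

\section{\large Concluding Remarks}

The bound in Proposition \ref{two} is attained by the standard non-cyclic actions on the three small manifolds named in the Introduction. For the quaternion group acting on $S^4$ by suspension, with $C=\langle i\rangle$ and $g=j$, there are two orbits of length $1$, and $[g,C]$ has order $2$. For the pseudofree action of $C_3\times C_3$ on $\mathbf{C}P^2$ there is one orbit of length $3$. For a dihedral group acting diagonally on $S^2\times S^2$, with $C$ the cyclic subgroup of index $2$ and $g\notin C$, there are two orbits of length $2$. In each case $(g-1)H_1(\partial W)$ needs exactly two generators. These examples correspond to the three cases that are treated separately in \cite{Edmonds98}.

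The proof also applies to a closed, connected $X$ with $H_1(X)=0$, a case covered by \cite{McCooey02}. Here $X$ is orientable, $\chi(X)=b_2(X)+2$, and $H_1(X_0)=0$. The exact sequence $H_1(X_0)\to H_1(W)\to C\to 0$ of the covering then gives $H_1(W)\approx C$, and nothing else changes. We do not know whether the method reaches the more general manifolds of \cite{Mishra24} or the $2$-dimensional singular sets of \cite{McCooey02}.

\end{document}
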